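\documentclass{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stable non-Einstein shrinking Ricci solitons]{Stable non-Einstein shrinking Ricci solitons on compact four-dimensional orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-D. Cao conjectured that a compact shrinking Ricci soliton which is stable for Perelman's $\nu$-entropy must be Einstein, at least in dimension four. We show that this fails for four-dimensional orbifolds with isolated singularities. We construct infinitely many strictly linearly stable, non-Einstein K\"ahler-Ricci solitons on compact orbifolds with three singular points. Their diameters and scalar curvatures can be arbitrarily large. The proof reduces the stability criterion of Cao and Zhu to a scalar eigenvalue problem, in which the sign of the potential function is reversed. The conjecture for smooth four-manifolds is not settled here.
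\end{abstract}
\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton} $(M^n,g,f)$, normalized by scaling, is a solution of
\begin{equation}\label{soliton}
Rc+\nabla^2 f=\frac12 g .
\end{equation}
A compact one is Einstein exactly when $f$ is constant. Compact shrinking solitons are the critical points of Perelman's $\nu$-entropy \cite{P}. Those at which the second variation $\delta^2_g\nu$ is nonpositive are called \emph{linearly stable}, and they are the candidates for compact singularity models of a generic Ricci flow.

The second variation was computed by Cao, Hamilton and Ilmanen \cite{CHI} for Einstein metrics, and by Cao and Zhu \cite{CZ12} in general. For a symmetric 2-tensor $h$, put
\[
\div_f h=e^f\div(e^{-f}h),\qquad \Delta_f=\Delta-\nabla f\cdot\nabla,\qquad
(\cL_f h)_{ik}=\frac12\Delta_f h_{ik}+R_{ijkl}h_{jl}.
\]
Let $\Ker(\div_f)_0$ be the orthogonal complement of $Rc$ in $\Ker(\div_f)$ with respect to $e^{-f}dV$. Cao and Zhu \cite{CZ} proved that $\cL_f$ preserves this space, and that $\delta_g^2\nu(h,h)$ is a positive multiple of
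\begin{equation}\label{second}
\int_M\langle \cL_f h_0,h_0\rangle e^{-f}dV,
\end{equation}
where $h_0$ is the component of $h$ in $\Ker(\div_f)_0$. We call the soliton \emph{strictly linearly stable} if $\cL_f<0$ on $\Ker(\div_f)_0$. The second variation then vanishes only in the directions of scaling and diffeomorphisms.

The following conjecture is one of the two open problems with which \cite{CZ} ends.

\medskip
\noindent{\bf Conjecture (Cao \cite{Cao}).} \emph{At least in dimension four, every linearly stable compact shrinking Ricci soliton is Einstein.}
\medskip

Hall and Murphy \cite{HM} showed that compact K\"ahler-Ricci solitons with $h^{1,1}>1$ are unstable, which proves the conjecture for smooth K\"ahler surfaces. Further instability results in dimension four are due to Biquard and Ozuch \cite{BO}, Naff and Ozuch \cite{NO2}, and Ozuch \cite{O}. Compactness is needed in the conjecture, since the Feldman-Ilmanen-Knopf soliton is stable by the work of Naff-Ozuch \cite{NO1} and Kim-Ozuch \cite{KO}.

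In Bamler's structure theory \cite{Ba}, the tangent flows of a four-dimensional Ricci flow are shrinking solitons on \emph{orbifolds with isolated singularities}. It is therefore natural to pose the conjecture in that class. The operators above, and the integrations by parts in \cite{CZ12,CZ}, make sense without change on compact orbifolds, and we use the same definitions there. Our main result is that the conjecture then fails, even for strictly stable solitons. We write $\osc f=\max f-\min f$.

\begin{theorem}\label{main}
Let $0<c_1<c_2$. There are infinitely many compact four-dimensional orbifolds $X$ carrying a shrinking K\"ahler-Ricci soliton $(g,f)$ such that
\begin{itemize}
\item[(i)] $X$ has exactly three singular points, and its underlying space is simply connected with the Betti numbers of $\CP^2$;
\item[(ii)] $c_1<\osc f<c_2$; in particular, $g$ is not Einstein;
\item[(iii)] $(X,g,f)$ is strictly linearly stable.
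\end{itemize}
\end{theorem}

Stability in (iii) is with respect to all variations of the metric, K\"ahler or not. The examples are finite quotients of toric solitons, and we detect their stability by the following criterion.

\begin{theorem}\label{criterion}
Let $(Y,g,f)$ be a compact toric shrinking K\"ahler-Ricci soliton orbifold of real dimension four. Let $K$ be a compact group of holomorphic isometries containing the torus, and let $\lambda_K$ be the first nonzero eigenvalue of
\[
-(\Delta+\nabla f\cdot\nabla)
\]
on $K$-invariant functions. Then $\cL_f<0$ on the $K$-invariant part of $\Ker(\div_f)_0$ if and only if
\[
\dim H^2(Y;\bR)^K=1\qquad\text{and}\qquad \lambda_K>1 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} shows that a proof of Cao's conjecture for smooth four-manifolds must distinguish a manifold from an orbifold with three singular points. Bochner formulas, maximum principles and integration by parts do not make this distinction.
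\end{remark}

\begin{remark}
Stability does not even keep these solitons near the Einstein condition. Normalize $f$ so that $R+|\nabla f|^2=f$. Then $R\ge0$ and $0\le\min f\le2$, so $\max R\ge\osc f$ and $\operatorname{diam}X\ge 2(\sqrt{\osc f}-\sqrt2)$. Both quantities are therefore unbounded among our examples.
\end{remark}

The construction starts from $\Sigma\times\Sigma$, where $\Sigma$ is a teardrop or football soliton \cite{Wu}. This product has three defects. It is singular along surfaces, the relative size of its factors is an unstable direction, and it has neutral directions. We divide by a finite group exchanging the factors, which removes the unstable direction. We also deform the square moment polygon into a kite. This allows the singularities to be isolated, and an explicit computation shows that one sign of the deformation makes the remaining neutral direction strictly stable.

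\section{Preliminaries}

In this section we recall toric solitons and record what we need about the two-dimensional ones.

Let $P\subset\bR^2$ be a bounded open polygon whose edges correspond to the inequalities
\[
\ell_j(x):=1+\langle v_j,x\rangle>0 .
\]
We consider pairs $(u,\zeta)$, where $\zeta\in\bR^2$ and $u\in C^\infty(P)$ has positive definite Hessian and $\nabla u(P)=\bR^2$, satisfying
\begin{equation}\label{MA}
\log\det(u_{ij})=x\cdot\nabla u-u-\zeta\cdot x .
\end{equation}
Suppose that the $v_j$ are primitive vectors in $\bZ^2$. Then $P$ is the moment polygon of a compact toric orbifold $Y$ with torus $T$. The underlying space of $Y$ is simply connected, and $Y$ is smooth except possibly over the vertices. The stabilizer of a point over the interior of the $j$-th edge is the circle generated by $v_j$. We use the action-angle coordinates of Guillemin and Abreu \cite{A}, with angles of period $4\pi$.

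\begin{lemma}[\cite{WZ,SZ,BB}]\label{toric}
Equation \eqref{MA} has at most one solution, up to adding a linear function to $u$. If the $v_j$ are primitive integer vectors, then it has a solution, and
\[
g=u_{ij}\,dx_idx_j+u^{ij}\,d\theta_id\theta_j,\qquad f=\zeta\cdot x
\]
extend to a K\"ahler-Ricci soliton on $Y$ satisfying \eqref{soliton}.
\end{lemma}

Existence is due to Wang and Zhu \cite{WZ}, and to Shi and Zhu \cite{SZ} for orbifolds. For uniqueness, the Legendre transform $\psi$ of $u$ solves $e^{-\zeta\cdot\nabla\psi}\det(\psi_{ij})=e^{-\psi}$ on $\bR^2$. This forces $\int_Pxe^{-\zeta\cdot x}dx=0$, which determines $\zeta$. Then $\psi$ is unique up to translation by \cite[Theorem 1.1]{BB}.

Now let $0<\beta<1$ and $J_\beta=[-1,1/\beta]$. One-variable integrals without limits are taken over $J_\beta$. Define $\xi=\xi(\beta)>0$ and $H$ by
\[
\int ye^{-\xi y}dy=0,\qquad H(y)=e^{\xi y}\int_y^{1/\beta}te^{-\xi t}dt .
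\]
The function $H$ is positive inside $J_\beta$, vanishes at the endpoints, and satisfies
\begin{equation}\label{ode}
H'=\xi H-y .
\end{equation}
The metric $H^{-1}dy^2+H\,d\theta^2$ with potential $\xi y$ is the soliton $\Sigma$ of the introduction. Set
\begin{equation}\label{I}
\varphi=e^{-\xi y}H',\qquad
I(\beta)=\int e^{2\xi y}dy\int e^{-\xi y}H^2dy-6\int H\,dy\int e^{\xi y}H\,dy .
\end{equation}

\begin{lemma}\label{oneD}
Let $D_\pm\psi=e^{\mp\xi y}(e^{\pm\xi y}H\psi')'$, acting on smooth functions on $J_\beta$.
\begin{itemize}
\item[(i)] The first nonzero eigenvalue of $-D_-$ is $1$, with eigenfunction $y$. The first nonzero eigenvalue of $-D_+$ is $1$, with eigenfunction $\varphi$. Both are simple, and $\varphi'=-e^{-\xi y}$.
\item[(ii)] Given $0<c_1<c_2$, there is a rational $\beta\in(0,1)$ with $I(\beta)\neq0$ and $c_1<2\xi(1+1/\beta)<c_2$.
\end{itemize}
\end{lemma}

\begin{proof}
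(i) Identify $J_\beta$ with the range of a height function on $S^2$. Each $D_\pm$ is the restriction to invariant functions of a smooth elliptic operator on $S^2$, so Sturm-Liouville theory applies. By \eqref{ode}, $D_-y=-y$ and $\varphi'=-e^{-\xi y}$. Hence $D_+\varphi=-e^{-\xi y}H'=-\varphi$. Both eigenfunctions are strictly monotone, so each is the first nonconstant one.

(ii) As $\beta\to0$ we have $\xi\to1$ and $H\to1+y$ locally uniformly, while $H\le C/\beta$. The first term of $I$ is then at least $C^{-1}e^{2\xi/\beta}$, and the subtracted term is at most $C\beta^{-4}e^{\xi/\beta}$. So $I>0$ for small $\beta$. Since $I$ is real analytic, its zeros in $(0,1)$ are isolated. Finally, $2\xi(1+1/\beta)$ is continuous, tends to $\infty$ as $\beta\to0$, and tends to $0$ as $\beta\to1$.
\end{proof}

\section{Proof of the Main Theorems}

We first prove Theorem \ref{criterion}. We then compute $\lambda_K$ to first order on a family of kites, and finally pass to a finite quotient.

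In the next two proofs, $(\cdot,\cdot)_f$ and $\|\cdot\|$ refer to the measure $e^{-f}dV$. On a K\"ahler soliton, $\cL_f$ preserves the splitting of symmetric 2-tensors into $J$-invariant and $J$-anti-invariant parts. The Weitzenb\"ock formulas that we use on these parts are not new. They go back to Koiso \cite{Ko} in the Einstein case; for solitons see \cite{HM,HM2,NO2}.

\begin{proposition}\label{anti}
Let $(Y,g,f)$ be as in Theorem \ref{criterion}. Then $\cL_f<0$ on the space of $T$-invariant, $J$-anti-invariant symmetric 2-tensors.
\end{proposition}

\begin{proof}
It suffices to treat a $T$-invariant complex symmetric tensor $h=h_{\bar a\bar b}$, written in a unitary frame. Integration by parts and \eqref{soliton} give, for any symmetric 2-tensor,
\begin{equation}\label{codazzi}
\frac12\|\nabla_ih_{jk}-\nabla_jh_{ik}\|^2+\|\div_fh\|^2
=\|\nabla h\|^2+\frac12\|h\|^2-(Rm(h,\cdot),h)_f .
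\end{equation}
Another integration by parts gives
\[
\|\nabla^{1,0}h\|^2-\|\nabla^{0,1}h\|^2
=\big([\nabla_c,\nabla_{\bar c}]h+(f_{\bar c}\nabla_c-f_c\nabla_{\bar c})h,\,h\big)_f .
\]
The commutator acts by $Rc$ on each index of $h$. The field $J\nabla f$ lies in the Lie algebra of $T$, so it preserves $h$. Hence the second term acts by $\nabla^2f$ on each index. By \eqref{soliton},
\begin{equation}\label{types}
\|\nabla^{1,0}h\|^2-\|\nabla^{0,1}h\|^2=\|h\|^2 .
\end{equation}
In the first term of \eqref{codazzi}, the pairs $(i,j)$ of mixed type contribute $\|\nabla^{1,0}h\|^2$. Cancelling this and using \eqref{types}, we obtain
\[
-(\cL_fh,h)_f=\frac12\|\nabla_{\bar c}h_{\bar a\bar b}-\nabla_{\bar a}h_{\bar c\bar b}\|^2+\|\div_fh\|^2\ge0 .
\]

Suppose that equality holds. Regard $h$ as a $(0,1)$-form with values in the holomorphic tangent bundle $\Theta$. It is $\bar\partial$-closed and orthogonal to all $\bar\partial$-exact forms. So it is enough to show that the orbifold cohomology group $H^1(Y,\Theta)$ has no nonzero $T$-invariant element.

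Let $N_j$ be the normal bundle of the toric divisor $C_j$. The holomorphic vector fields generated by $T$ give an equivariant exact sequence
\[
0\to\mathcal O^{\oplus2}\to\Theta\to\bigoplus_jN_j\to0 .
\]
Since $H^1(Y,\mathcal O)=0$, the group $H^1(Y,\Theta)$ injects into $\bigoplus_jH^1(C_j,N_j)$. The circle fixing $C_j$ acts on $N_j$, hence on $H^1(C_j,N_j)$, by a nontrivial character. Thus there are no invariants, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\delta_f$ be the weighted adjoint of $d$, and put $\Box=d\delta_f+\delta_fd$. This is the Hodge Laplacian plus the Lie derivative along $\nabla f$. Since $\nabla f$ is real holomorphic, $\Box$ preserves types and commutes with $\partial$ and $\bar\partial$. Identify a $J$-invariant tensor $h$ with the real $(1,1)$-form $\eta=h(J\cdot,\cdot)$. Then $\div_fh=0$ is equivalent to $\delta_f\eta=0$. The Weitzenb\"ock formula and \eqref{soliton} give, as in \cite{HM},
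\begin{equation}\label{box}
\Box=1-2\cL_f .
\end{equation}
On forms of top degree,
\begin{equation}\label{top}
\Box(\psi e^fdV)=-(\Delta\psi+\nabla f\cdot\nabla\psi)\,e^fdV .
\end{equation}

Let $h\in\Ker(\div_f)$ be a $K$-invariant eigentensor of $\cL_f$ with nonnegative eigenvalue. By Proposition \ref{anti}, $h$ is $J$-invariant. By \eqref{box}, such tensors correspond exactly to the $K$-invariant real $(1,1)$-forms $\eta\ne0$ with
\begin{equation}\label{eta}
\delta_f\eta=0,\qquad \Box\eta=\lambda\eta,\qquad 0\le\lambda\le1 .
\end{equation}

\smallskip
\noindent{\bf Case 1:} $\lambda=0$.
Since $H^{2,0}(Y)=0$, Hodge theory identifies the solutions with $H^2(Y;\bR)^K$. The Ricci form is one of them. So there is a solution orthogonal to it if and only if $\dim H^2(Y;\bR)^K>1$.

\smallskip
\noindent{\bf Case 2:} $0<\lambda\le1$.
Now $\eta=\lambda^{-1}\delta_fd\eta$ is orthogonal to every closed form, including the Ricci form. We claim that $\partial\bar\partial\eta\neq0$. Otherwise the $\partial\bar\partial$-lemma gives a $(1,0)$-form $\alpha$ with $\partial\eta=\partial\bar\partial\alpha$, and $\eta_0=\eta-\bar\partial\alpha-\partial\bar\alpha$ is closed. As $\eta$ has type $(1,1)$, this gives the contradiction
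\[
\|\eta\|^2=\big(\eta,\ \eta_0+d(\alpha+\bar\alpha)\big)_f=0 .
\]
So $i\partial\bar\partial\eta$ is an invariant eigenform of top degree with eigenvalue $\lambda$. By \eqref{top}, $\lambda_K\le\lambda\le1$.

Conversely, suppose that $\lambda_K\le1$, and let $\Omega$ be a corresponding invariant eigenform of top degree. It is exact, hence lies in the image of $i\partial\bar\partial$. Applying the weighted adjoint of $i\partial\bar\partial$ to $\Omega$ therefore gives a nonzero solution of \eqref{eta} with $\lambda=\lambda_K$.

The two cases together prove the theorem.
\end{proof}

We turn to the kites. For $0<\beta<1$ and small real $k$, let $P_{\beta,k}$ be the polygon defined by
\[
\ell_1=1+x_1,\qquad \ell_2=1+x_2,\qquad
\ell_3=1-\beta x_1+kx_2,\qquad \ell_4=1-\beta x_2+kx_1 .
\]
It is invariant under $s(x_1,x_2)=(x_2,x_1)$, and its closure is the square $J_\beta^2$ when $k=0$. In that case \eqref{ode} shows that \eqref{MA} is solved by $\zeta=(\xi,\xi)$ and $u=u_0(x_1)+u_0(x_2)$, where $u_0''=1/H$ and the additive constant is chosen suitably. Since $H'=-y$ at the endpoints, $u-\sum\ell_j\log\ell_j$ is smooth on the closed square.

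Define
\[
q(y)=\frac{e^{\xi(y+1)}-1}{\beta\,(e^{\xi(1/\beta+1)}-1)} .
\]
Then $q(-1)=0$ and $q(1/\beta)=1/\beta$, and there are constants $c,\gamma>0$ with
\begin{equation}\label{q}
q'=ce^{\xi y}=\xi q+\gamma .
\end{equation}
Let $x=\Psi_{\beta,k}(y)$ be the solution of the linear system
\[
x_1=y_1+kx_2\,q(y_1),\qquad x_2=y_2+kx_1\,q(y_2).
\]
This map sends the four sides of the square into the four lines $\ell_j=0$. For small $k$ it is thus a diffeomorphism from $J_\beta^2$ onto $\overline{P_{\beta,k}}$. Below we write $H_i$, $q_i$, $\varphi_i$ for $H(y_i)$, $q(y_i)$, $\varphi(y_i)$. We identify the squares for different $\beta$ by affine maps of the intervals.

\begin{proposition}\label{family}
Fix $\beta_0\in(0,1)$. For $(\beta,k)$ near $(\beta_0,0)$, equation \eqref{MA} has a solution on $P_{\beta,k}$, with $(u_{ij})$ and $\zeta$ invariant under $s$. Let $\mathcal H$ and $d\mu$ be the pullbacks by $\Psi_{\beta,k}$ of $u^{ij}\partial_i\otimes\partial_j$ and $e^{\zeta\cdot x}dx$.
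\begin{itemize}
\item[(i)] $\zeta$, $\mathcal H$ and $d\mu$ depend smoothly on $(\beta,k)$. Here $\mathcal H$ and $d\mu$ are measured in the supremum norm relative to their values at $(\beta_0,0)$.
\item[(ii)] At $k=0$, their derivatives in $k$ are
\begin{gather*}
\dot{\mathcal H}^{11}=-y_2q_1'H_1,\qquad \dot{\mathcal H}^{22}=-y_1q_2'H_2,\qquad \dot{\mathcal H}^{12}=0,\\
d\dot\mu=2(y_2q_1'+y_1q_2')\,d\mu .
\end{gather*}
\end{itemize}
\end{proposition}

\begin{proof}
(i) We use the implicit function theorem with a varying polygon, in the spirit of \cite{Do,L}. Regard the square $J_{\beta_0}^2$ as the quotient of $S^2\times S^2$ by the rotations of the factors. Let $C^{2,\alpha}$ and $C^\alpha$ denote the H\"older spaces of invariant functions. We look for
\[
u=\sum_j\ell_j\log\ell_j+w\circ\Psi^{-1},\qquad w\in C^{2,\alpha}.
\]
Put $A(y)=(1+y)(1-\beta_0y)$ and $e_i=\sqrt{A(y_i)}\,\partial/\partial y_i$. Let $M$ be the matrix of $\Psi^*(u_{ij}dx_idx_j)$ in the frame $e_1,e_2$.

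We check that $M$ belongs to $C^\alpha$ and depends smoothly on $(w,\beta,k)$. Each $\ell_j\circ\Psi$ is a smooth positive multiple of the affine function defining the corresponding side. So the contribution of $\sum d\ell_j^2/\ell_j$ to $M$ is Lipschitz on $S^2\times S^2$. The contribution of $w$ is a linear combination, with Lipschitz coefficients, of
\[
\partial_iw,\qquad A(y_i)\,\partial_i^2w,\qquad \sqrt{A(y_1)A(y_2)}\,\partial_1\partial_2w .
\]
These are bounded operators from $C^{2,\alpha}$ to $C^\alpha$. Indeed, near a side write the normal coordinate as $r^2$. Then $w$ is even in $r$, and the only quotient that occurs is $r^{-1}w_r=\int_0^1w_{rr}(tr)\,dt$. All coefficients depend smoothly on $(\beta,k)$.

Next, $(x\cdot\nabla-1)\sum\ell_j\log\ell_j=\sum(\ell_j-1-\log\ell_j)$, and $\prod_j\ell_j\circ\Psi$ is a smooth positive multiple of $A(y_1)A(y_2)$. The logarithmic singularities in \eqref{MA} therefore cancel, and the equation becomes
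\[
\log\det M-x\cdot\nabla_xw+w+\zeta\cdot x=F_{\beta,k},
\]
where $F$ is smooth on the closed square and in the parameters. At the product solution $M$ is positive definite, and the linearization in $(w,\zeta)$ is
\begin{equation}\label{lin}
(\dot w,\dot\zeta)\longmapsto (D+1)\dot w+\dot\zeta\cdot x,\qquad
D=\sum_i\big(H(x_i)\partial_i^2-x_i\partial_i\big).
\end{equation}
The operator $D$ is the sum of the operators $D_-$ in the two variables. It is elliptic on $S^2\times S^2$, in the sense used in Lemma \ref{oneD}, and self-adjoint for $e^{-\xi(x_1+x_2)}dx$. By that lemma, the kernel of $D+1$ is spanned by $x_1$ and $x_2$. So \eqref{lin} is an isomorphism onto $C^\alpha$ when $\dot w$ is taken orthogonal to $x_1,x_2$.

We obtain a smooth family of solutions with $M$ positive definite. They are smooth in the interior by elliptic regularity, and $\nabla u(P)=\bR^2$ because $\nabla_xw$ is bounded. The symmetry under $s$ follows from the uniqueness in Lemma \ref{toric}. Since $\mathcal H$ has matrix $M^{-1}$ in the frame $e_1,e_2$, this proves (i).

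(ii) Let $\dot u$ be the derivative in $k$ at $k=0$, with $x$ fixed. Then
\[
(D+1)\dot u+\dot\zeta\cdot x=0,\qquad \dot u-x_2\log\ell_3-x_1\log\ell_4\in C^{2,\alpha}.
\]
Choose $\rho$ with $\rho'=-q/H$. By the boundary values of $q$ and $H'$, the function $\rho-\log(1-\beta y)$ is smooth on $J_\beta$. By \eqref{q}, $D_-\rho=-\gamma$. Hence $U=x_2\rho(x_1)+x_1\rho(x_2)$ satisfies
\[
(D+1)U=-\gamma(x_1+x_2),\qquad \dot u-U\in C^{2,\alpha}.
\]
The range of $D+1$ on $C^{2,\alpha}$ is orthogonal to its kernel. It follows that $\dot\zeta=(\gamma,\gamma)$ and that $\dot u-U$ is linear. Differentiating the inverse matrix, we find at $k=0$ (where $x=y$)
\[
\partial_ku^{11}=y_2(q_1'H_1-q_1H_1'),\qquad \partial_ku^{12}=q_1H_2+q_2H_1 .
\]
To get $\dot{\mathcal H}$ we add the Lie derivative of $\operatorname{diag}(H_1,H_2)$ along $Z=\dot\Psi=(y_2q_1,y_1q_2)$. Its $11$ entry is $y_2(q_1H_1'-2q_1'H_1)$, and its $12$ entry is $-q_1H_2-q_2H_1$. This gives $\dot{\mathcal H}^{11}$ and $\dot{\mathcal H}^{12}$, and $\dot{\mathcal H}^{22}$ follows by symmetry. Finally, by \eqref{q},
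\[
\frac{d\dot\mu}{d\mu}=\div Z+\gamma(y_1+y_2)+\xi(y_2q_1+y_1q_2)=2(y_2q_1'+y_1q_2').\qedhere
\]
\end{proof}

Let $\lambda(\beta,k)$ be the first nonzero eigenvalue associated with the Rayleigh quotient
\[
\int\mathcal H(d\Phi,d\Phi)\,d\mu\Big/\int\Phi^2d\mu
\]
on smooth $s$-invariant functions $\Phi$ on the square.

\begin{proposition}\label{eigen}
The function $\lambda$ is smooth near $(\beta_0,0)$, and $\lambda(\beta,0)=1$. Moreover, $\partial_k\lambda(\beta,0)$ is a positive multiple of $I(\beta)$.
\end{proposition}

\begin{proof}
For $k=0$ the associated operator is the sum of the operators $D_+$ in the two variables. By Lemma \ref{oneD}, $\lambda(\beta,0)=1$. Among $s$-invariant functions this eigenvalue is simple, with eigenfunction $\Phi=\varphi_1+\varphi_2$. By Proposition \ref{family}(i), the two quadratic forms vary smoothly on a fixed domain. So $\lambda$ is smooth, and
\[
\partial_k\lambda\int\Phi^2d\mu=\int\dot{\mathcal H}(d\Phi,d\Phi)\,d\mu+\int\big(\mathcal H(d\Phi,d\Phi)-\Phi^2\big)\,d\dot\mu .
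\]
By Proposition \ref{family}(ii) and the symmetry in $y_1,y_2$, the right side equals
\begin{equation}\label{HF}
2\iint y_2q_1'\Big[H_1\varphi_1'^2+2H_2\varphi_2'^2-2(\varphi_1+\varphi_2)^2\Big]e^{\xi(y_1+y_2)}dy_1dy_2 .
\end{equation}
Put $\mathcal A(\psi)=\int\psi e^{2\xi y}dy$ and $\mathcal B(\psi)=\int\psi\,ye^{\xi y}dy$. Since $q'=ce^{\xi y}$, the expression \eqref{HF} is $2c$ times
\begin{equation}\label{AB}
\mathcal A(H\varphi'^2-2\varphi^2)\,\mathcal B(1)-4\mathcal A(\varphi)\,\mathcal B(\varphi)+2\mathcal A(1)\,\mathcal B(H\varphi'^2-\varphi^2).
\end{equation}
Write $a=\int H\,dy$ and $b=\int e^{\xi y}H\,dy$. Using \eqref{ode} and integrating by parts, we get
\begin{align*}
\mathcal A(H\varphi'^2)&=a, & \mathcal A(\varphi^2)&=\int H'(\xi H-y)\,dy=a,\\
\mathcal A(\varphi)&=\int e^{\xi y}H'dy=-\xi b, & \mathcal B(\varphi)&=\int yH'dy=-a,
\end{align*}
and $\mathcal B(1)=\int(\xi H-H')e^{\xi y}dy=2\xi b$. Also $e^{\xi y}(H\varphi'^2-\varphi^2)=-(H\varphi)'$, so
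\[
\mathcal B(H\varphi'^2-\varphi^2)=\int H\varphi\,dy=\frac\xi2\int e^{-\xi y}H^2dy .
\]
Thus \eqref{AB} equals
\[
-2\xi ab-4\xi ab+\xi\,\mathcal A(1)\int e^{-\xi y}H^2dy=\xi I(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps.

\smallskip
\noindent{\bf Step 1: a toric orbifold.}
Choose $\beta_0$ as in Lemma \ref{oneD}(ii), and let $\epsilon=\pm1$ be the sign of $I(\beta_0)$. Take large even integers $m<n$ with $m/n=\beta_0$, and consider the primitive vectors
\[
v_1=(n,1),\qquad v_2=(1,n),\qquad v_3=(-m,\epsilon),\qquad v_4=(\epsilon,-m).
\]
They satisfy $v_3=-\beta v_1+kv_2$ and $v_4=-\beta v_2+kv_1$, where
\[
\beta=\frac{mn+\epsilon}{n^2-1},\qquad k=\frac{m+\epsilon n}{n^2-1}.
\]
The linear change of coordinates $x\mapsto(\langle v_1,x\rangle,\langle v_2,x\rangle)$ commutes with $s$ and takes their polygon to $P_{\beta,k}$. It preserves \eqref{MA} after a constant is added to $u$.

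Let $(Y,g,f)$ be the soliton given by Lemma \ref{toric}. Exchanging both the $x_i$ and the $\theta_i$ is a holomorphic isometry of $Y$, which we also call $s$. Let $K$ be the group generated by $T$ and $s$. Then $\lambda_K=\lambda(\beta,k)$.

As $n\to\infty$ we have $(\beta,k)\to(\beta_0,0)$, and $k$ has the sign $\epsilon$. By Propositions \ref{family} and \ref{eigen}, we may fix $n$ so large that
\[
\lambda_K>1\qquad\text{and}\qquad c_1<\osc f<c_2 .
\]
The space $H^2(Y;\bR)$ is the span of the four toric divisors modulo a two-dimensional space of linear relations. The $s$-invariant parts of these two spaces have dimensions $2$ and $1$. So $\dim H^2(Y;\bR)^K=1$. By Theorem \ref{criterion}, $\cL_f<0$ on the $K$-invariant part of $\Ker(\div_f)_0$.

\smallskip
\noindent{\bf Step 2: a finite subgroup of $K$.}
Rescale the angles so that $T=\bR^2/\bZ^2$. The eigentensors of $\cL_f$ on $Y$ with nonnegative eigenvalue span a finite-dimensional representation $E$ of $K$. Choose distinct primes $p,r>n+1$ which exceed $|w_1|+|w_2|$ for every weight $(w_1,w_2)$ of $T$ on $E\otimes\mathbb C$. Let $\Gamma\subset T$ be generated by
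\[
\frac1{2p}(1,1)\qquad\text{and}\qquad\frac1r(1,-1).
\]
It is cyclic of order $2pr$. Let $\sigma$ be $s$ followed by translation by $(\frac1{2p},0)$. Then $\sigma$ normalizes $\Gamma$ and $\sigma^2=\frac1{2p}(1,1)\in\Gamma$. So $G=\Gamma\cup\Gamma\sigma$ is a group of order $4pr$. We set $X=Y/G$.

If a weight of $E$ is trivial on $\Gamma$, then $p$ divides $w_1+w_2$ and $r$ divides $w_1-w_2$. By our choice of $p$ and $r$, the weight is zero. Hence a $G$-invariant element of $E$ is $T$-invariant, and therefore also $s$-invariant. By Step 1, no nonzero such element lies in $\Ker(\div_f)_0$. Tensors on $X$ are $G$-invariant tensors on $Y$, so $X$ is strictly linearly stable. This proves (ii) and (iii).

\smallskip
\noindent{\bf Step 3: the singular points.}
We claim that $G$ acts freely away from the four points over the vertices. The torus acts freely over the interior of the polygon. Over the interior of the $j$-th edge, its stabilizer is
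\[
\{\theta\in T:\ \det(v_j,\theta)\in\bZ\}.
\]
The subgroups of prime order of $\Gamma$ are generated by $\frac12(1,1)$, $\frac1p(1,1)$ and $\frac1r(1,-1)$. The integers $\det(v_j,(1,\pm1))$ are odd and have absolute value at most $n+1$. So $\Gamma$ meets each of these stabilizers trivially.

A fixed point of an element of $\Gamma\sigma$ must lie over the diagonal $x_1=x_2$, which meets the boundary of the polygon only at two vertices. On the fibre over an interior point of the diagonal, such an element shifts $\theta_1+\theta_2$ by an odd multiple of $\frac1{2p}$. It therefore has no fixed point there. This proves the claim.

The group $\Gamma$ fixes the four points over the vertices, while $\sigma$ fixes two of them and exchanges the other two. Hence $X$ has exactly three singular points. Since $G$ has a fixed point and the underlying space of $Y$ is simply connected, so is that of $X$ \cite{Ar}. Moreover $b_2(X)=\dim H^2(Y;\bR)^K=1$. This proves (i).

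Finally, $X$ has an isotropy group of order at least $4pr$. Letting $p\to\infty$ gives infinitely many distinct orbifolds.
\end{proof}

\begin{remark}
With the opposite choice of $\epsilon$, the same construction gives $\lambda_K<1$. By the proof of Theorem \ref{criterion}, the resulting orbifolds satisfy (i) and (ii) but are linearly unstable. Thus both behaviours occur among K\"ahler-Ricci soliton surfaces with $h^{1,1}=1$, the case not covered by \cite{HM}.
\end{remark}

Two questions are left open. The first is Cao's conjecture for smooth four-manifolds, where by \cite{HM} a counterexample cannot be K\"ahler. The second is whether a stable compact non-Einstein orbifold soliton can be a tangent flow of a \emph{smooth} four-dimensional Ricci flow. We make no such claim for the examples above; the additional conditions that arise at the singular points are studied by Deruelle and Ozuch \cite{DO}.

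\end{document}
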